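\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\aug}{\mathrm{aug}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

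\begin{document}

\title{An $E_\infty$-prop with five cells and no relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an $E_\infty$-prop in CW-complexes from three points and two intervals, with no relations, and prove that four cells never suffice. It is a finite cofibrant resolution of Medina-Mardones' finitely presented prop, and it acts on the standard simplices by the same maps. We then show that $n=\infty$ is the only case in which an $E_n$-prop can be built from finitely many cells without relations. For $1\le n<\infty$, even infinitely many cells of bounded dimension are not enough. We also disprove a conjecture of Medina-Mardones on natural cellular coalgebra structures for cubical sets.
\end{abstract}

\maketitle

\section{Introduction}

Medina-Mardones showed in \cite{MM2} that all the coherence homotopies of an $E_\infty$-operad can be generated by finitely many operations, provided these may have several inputs and several outputs. His prop $\tS$ has four generating cells and three relations. Its operations with one input form an $E_\infty$-operad, which coacts naturally on the geometric realization of simplicial sets. A version in chain complexes is given in \cite{MM1}.

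A finite presentation with relations does not make a homotopy type finite. The associative operad, for example, is finitely presented and has no finite resolution. The stronger requirement is that there be finitely many cells and no relations at all. A prop of this kind is cofibrant, which is the condition used to transfer its actions along homotopy equivalences \cite{Fre}. We determine which $E_n$-operads arise from such props.

For $n=\infty$, the three relations of $\tS$ can be traded for a single point. The result is a prop $\cF$ with three generating $0$-cells, two generating $1$-cells, and a surjective homotopy equivalence
\[
\cF\longrightarrow\tS
\]
(Theorem~\ref{t:main} and Corollary~\ref{c:resolution}). The number five is optimal (Theorem~\ref{t:five}). Here we ask that the arity $0$ part of an $E_\infty$-operad be contractible. It is a point for $\tS$, but this cannot happen without relations.

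For $1\le n<\infty$, we prove that an $E_n$-prop without relations needs generating cells of arbitrarily large dimension (Theorem~\ref{t:En}). When $n\geq2$ this follows from a general restriction. Consider an operad of connected spaces that is contractible in arity $0$ and has a coherently associative product. If it comes from a prop with no relations and generating cells of bounded dimension, then each of its mod $p$ Betti numbers of positive degree either vanishes in all arities or admits no polynomial bound in the arity (Theorem~\ref{t:growth}).

The paper is arranged as follows. The second section fixes terminology. In the third we define $\cF$, find its homotopy type, and prove that it has the least possible number of cells. The fourth describes the coaction on simplicial sets and shows that the cubical analogue conjectured in \cite{MM2} does not exist. In the last we build a highly connected prop $\cQ$ from a Koszul complex, use it to obstruct $E_n$-props, and compare our results with earlier work.

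\section{Preliminaries}

Spaces are compactly generated, $\I=[0,1]$, and connected spaces are non-empty.

\subsection{$E_n$-operads and $E_n$-props}

A \textbf{prop} $\cP$ is a strict symmetric monoidal category enriched in spaces whose objects are the natural numbers, with addition as monoidal product. We write $\cP(r,m)$ for the space of operations with $r$ inputs and $m$ outputs, $gf$ and $f\ot g$ for the two compositions, and $1_m$ for the identities, with $1=1_1$. Path components form a discrete prop $\pi_0\cP$. The \textbf{associated operad} is $U(\cP)(m)=\cP(1,m)$, with
\[
f\circ_i g=(1_{i-1}\ot g\ot 1_{m-i})f .
\]

Let $\cC_n$ be the little $n$-cubes operad \cite{May}, with $\cC_n(0)$ a point. We call $\cP$ an \textbf{$E_n$-prop} if $\Sigma_m$ acts freely on $\cP(1,m)$ for all $m$ and $U(\cP)$ is joined to $\cC_n$ by a zigzag of weak equivalences of operads. For $n=\infty$, the second condition says that $\cP(1,m)$ is weakly contractible for every $m\geq0$.

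In an $E_n$-prop, $\cP(0,m)$ is empty for $m>0$. Otherwise, composing with an element $\eps\in\cP(1,0)$ on all outputs but one gives some $\eta\in\cP(0,1)$, and $(\eta\ot\eta)\eps\in\cP(1,2)$ is fixed by the transposition.

\subsection{Cell props}

A \textbf{cell prop} is a prop presented without relations. It is the colimit of a sequence $\cP_{-1}\to\cP_0\to\cP_1\to\cdots$ in which $\cP_{-1}$ is the initial prop and $\cP_d$ is obtained by freely attaching $d$-discs along maps $S^{d-1}\to\cP_{d-1}(r,m)$. These discs are the \textbf{generating cells}. A morphism out of $\cP$ is specified by choosing, in order of dimension, an extension of each attaching map over its disc. We call $\cP$ \textbf{finite} if it has finitely many generating cells, and \textbf{finite-dimensional} if their dimensions are bounded. The spaces $\cP(r,m)$ need not be finite-dimensional in either case.

The points of $\cP$ are represented by directed graphs without directed cycles, whose vertices are labeled by points of the generating cells; see \cite{Fre} and \cite[\S2.2]{MM2}. The inputs and outputs of a graph, and those of each vertex, are ordered. Each $\cP(r,m)$ is a quotient of a disjoint union of products of discs, so it is locally path-connected. The prop $\pi_0\cP$ has the generating $0$-cells as generators and the generating $1$-cells as relations.

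Suppose every generating cell has an input. Then every vertex of a graph can be reached from an input of the graph, so an automorphism fixing the inputs is the identity. If the attaching maps are also cellular, $\cP(r,m)$ is a CW-complex with one cell for each graph labeled by generating cells, and $\Sigma_m$ permutes these cells freely. The cellular chains of $\cP$ then form the free graded prop on the generating cells, with a differential.

\begin{lemma}\label{l:lift}
Let $\cP$ be a cell prop with generating cells of dimension at most $d$. Let $\cQ\to\cD$ be a morphism to a discrete prop whose fibers are $(d-1)$-connected. Then every morphism $\cP\to\cD$ lifts to $\cQ$.
\end{lemma}

\begin{proof}
Each generating cell maps to a single element of $\cD$. By induction its boundary has been lifted to the fiber over that element, and there it extends over the disc.
\end{proof}

\subsection{Multiplicative operads}

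The normalized chains $\mathrm N_\bullet(\cO)$ of a simplicial operad form a dg operad by means of the shuffle product. For topological operads we use singular simplices. We call $\cO$ \textbf{multiplicative} if there are chains $\mu_j\in\mathrm N_{j-2}(\cO(j))$, $j\geq2$, such that $\mu_2$ has augmentation $1$ and the Stasheff identities
\begin{equation}\label{e:stasheff}
\partial\mu_j=\sum_{\substack{u+v=j+1\\u,v\geq2}}\ \sum_{i=1}^{u}\pm\,\mu_u\circ_i\mu_v
\end{equation}
hold with the usual signs.

This property passes from the source to the target of any morphism. It also passes from the target to the source of a weak equivalence, because the $\mu_j$ define a morphism out of the non-symmetric dg operad $A_\infty$, which is cofibrant \cite{Mur}. Since $\cC_1$ is equivalent to the associative operad and maps to $\cC_n$, the operad associated to any $E_n$-prop is multiplicative.

\section{The prop $\cF$}

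In this section we define $\cF$, prove that it is an $E_\infty$-prop, and show that no cell prop with fewer generating cells is one.

\begin{definition}
Let $\cF$ be the cell prop with generating $0$-cells
\[
\eps\in\cF(1,0),\qquad \Delta\in\cF(1,2),\qquad \upsilon\in\cF(1,1),
\]
and generating $1$-cells $\phi\colon\I\to\cF(1,1)$ and $\psi\colon\I\to\cF(2,1)$ attached by
\[
\phi_0=1,\qquad \phi_1=(\eps\ot1)\Delta,\qquad \psi_0=1\ot\eps,\qquad \psi_1=\eps\ot\upsilon .
\]
\end{definition}

The prop $\tS$ of \cite[\S3]{MM2} is the quotient of $\cF$ by $\upsilon=1$ and the three relations
\[
(\eps\ot\eps)\Delta=\eps,\qquad \eps\phi_s=\eps,\qquad \eps\psi_s=\eps\ot\eps .
\]
These relations make $\tS(r,0)$ a point, and the computation of the homotopy type of $\tS$ rests on that fact. Our main task is to control $\cF(1,0)$ without them. Put $\rho=\eps\ot1$ and $\rho'=1\ot\eps$.

\begin{lemma}\label{l:equiv}
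The element $\rho$ is invertible in $\pi_0\cF$. For $r\geq1$ and $m\geq0$, the space $\cF(r,m)$ is homotopy equivalent to $\cF(1,1)$.
\end{lemma}

\begin{proof}
In $\pi_0\cF$ the cell $\phi$ gives $\rho\Delta=1$. Using $\phi$ and then $\psi$, we also find
\[
1_2=1\ot\rho\Delta=(1\ot\eps\ot1)(1\ot\Delta)=(\eps\ot\upsilon\ot1)(1\ot\Delta)=(\upsilon\ot1)\Delta\rho .
\]
So $\rho$ is invertible, and so are $\Delta$ and $\rho'$. Composition on either side with $\rho\ot1_j$ is therefore a homotopy equivalence. This gives $\cF(r,m)\simeq\cF(1,m)$ for $r\geq1$, and $\cF(1,m)\simeq\cF(1,1)$ for $m\geq1$.

To treat $m=0$, define
\[
A\colon\cF(1,1)\to\cF(1,0),\quad f\mapsto\eps f,\qquad
B\colon\cF(1,0)\to\cF(1,1),\quad e\mapsto(e\ot1)\Delta .
\]
The composite $AB(e)=e\rho'\Delta$ is a homotopy equivalence. The identity $\rho'(f\ot1)=f\rho'$ shows that $f\mapsto f\ot1$ is a homotopy equivalence $\cF(1,1)\to\cF(2,2)$. Hence $BA(f)=\rho(f\ot1)\Delta$ is one too, and so is $A$.
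\end{proof}

\begin{lemma}\label{l:acyclic}
The space $\cF(1,0)$ has the integral homology of a point.
\end{lemma}

\begin{proof}
Let $C$ be the dg prop of cellular chains on $\cF$, so that $\partial\phi=\rho\Delta-1$ and $\partial\psi=\eps\ot\upsilon-1\ot\eps$. Let $\hat C$ be obtained by freely adjoining $\bar\upsilon$ of biarity $(1,0)$ and degree $1$, and $\bar\psi$ of biarity $(2,0)$ and degree $2$, with
\[
\partial\bar\upsilon=\eps\upsilon-\eps,\qquad \partial\bar\psi=\eps\psi-\eps\ot\bar\upsilon .
\]

We claim that $C$ is a retract of $\hat C$. The map $\eps\ot-\colon C(1,0)\to C(2,0)$ is precomposition with $\rho$, so it is a quasi-isomorphism by Lemma~\ref{l:equiv}. It sends the cycle $\eps\upsilon-\eps$ to $\partial(\eps\psi)$. Hence $\eps\upsilon-\eps=\partial b$ for some $b\in C(1,0)$. The cycle $\eps\psi-\eps\ot b$ is then homologous to $\eps\ot b'$ for some cycle $b'$. A retraction is obtained by sending $\bar\upsilon$ to $b+b'$, and $\bar\psi$ to a chain with boundary $\eps\psi-\eps\ot(b+b')$.

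Since $\cF(1,0)$ is not empty, it suffices to show that $\hat C(1,0)$ has the homology of a point. Give $\eps$ weight $0$, give $\Delta,\phi,\upsilon,\bar\upsilon$ weight $1$, and give $\psi,\bar\psi$ weight $2$. Filter $\hat C(1,0)$ by the total weight of a graph. In the associated graded complex, the only generators with non-zero differential are
\begin{equation}\label{e:graded}
\phi\mapsto(\eps\ot1)\Delta,\qquad \bar\upsilon\mapsto\eps\upsilon,\qquad \bar\psi\mapsto\eps\psi .
\end{equation}
Making all the substitutions \eqref{e:graded} in a graph produces a graph $\Gamma$ labeled by $\eps,\Delta,\upsilon,\psi$. The associated graded complex splits as a direct sum over these $\Gamma$.

Let $X(\Gamma)$ be the set of vertices of $\Gamma$ whose first output is the input of a vertex labeled $\eps$. The summand of $\Gamma$ has a basis $G_Y$ indexed by the subsets $Y\subseteq X(\Gamma)$, where $G_Y$ is obtained by undoing \eqref{e:graded} at the vertices in $Y$. Its differential is
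\[
G_Y\mapsto\sum_{y\in Y}\pm G_{Y\setminus\{y\}} .
\]
If $X(\Gamma)$ contains a vertex $x$, separating the subsets that contain $x$ from those that do not exhibits this summand as the cone of an isomorphism. It is then acyclic.

Now $\Gamma$ has no outputs. If it has a vertex not labeled $\eps$, a last such vertex belongs to $X(\Gamma)$. The only other graph is $\eps$ itself, which contributes $\Z$ in degree $0$. The filtration is exhaustive and bounded below, so the lemma follows.
\end{proof}

\begin{theorem}\label{t:main}
The space $\cF(r,m)$ is contractible for all $r\geq1$ and $m\geq0$. In particular, $\cF$ is an $E_\infty$-prop with five generating cells and no relations.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:equiv} and \ref{l:acyclic}, the CW-complex $\cF(1,1)$ is acyclic. It is a topological monoid, so its fundamental group is abelian and hence trivial. It is therefore contractible, and so is every $\cF(r,m)$ with $r\geq1$. The action of $\Sigma_m$ is free because every generating cell has an input.
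\end{proof}

\begin{corollary}\label{c:resolution}
The quotient morphism $\cF\to\tS$ is a homotopy equivalence in every biarity.
\end{corollary}

\begin{proof}
The spaces $\tS(r,m)$ are contractible for $r\geq1$ by \cite[\S3]{MM2}. For $r=0$, both props contain only the empty graph.
\end{proof}

\begin{theorem}\label{t:five}
A cell prop that is an $E_\infty$-prop has at least five generating cells.
\end{theorem}

\begin{proof}
Let $\cP$ be such a prop. We may assume it is finite. Let $c_d$ be the number of its generating $d$-cells. Since $\cP(1,0)$ and $\cP(1,2)$ are not empty, we can choose $\eps\in\cP_0(1,0)$ and $\Delta\in\cP_0(1,2)$. Thus some generating $0$-cell has fewer outputs than inputs and another has more, so $c_0\geq2$.

Next we show that $c_1\geq2$. The distinct graphs $1$ and $(\eps\ot1)\Delta$ become equal in $\pi_0\cP$. Hence $1=g(e\ot1_j)g'$ in $\cP_0$ for some $g,g',j$ and some endpoint $e$ of a generating $1$-cell. None of $g,e,g'$ can have a vertex, so this cell has biarity $(1,1)$ or $(0,0)$.

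Suppose all generating $1$-cells had one of these two biarities. Let $\cA$ be the prop generated by the associative operad: $\cA(r,m)$ is the set of functions $\{1,\dots,m\}\to\{1,\dots,r\}$ with a linear order on each fiber. This set is non-empty unless $r=0<m$, and $\cP$ has no cells in those biarities. Since $\cA(1,1)$ and $\cA(0,0)$ are points, any choice of images for the generating $0$-cells defines a morphism $\cP\to\cA$. This is impossible, because $\cP(1,2)$ is connected and the transposition acts freely on $\cA(1,2)$. So $c_1\geq2$.

We are done if there is a generating cell of higher dimension. Assume there is none. We will prove that $c_0>c_1$, which completes the proof.

Regard a topological abelian group as a prop by placing a copy of it in every biarity and letting both compositions be addition. Choose an integer $w(e)$ for each generating $1$-cell $e$. There is a morphism $\theta\colon\cP\to\R/\Z$ that vanishes on $\cP_0$ and sends each $e$ to a loop of degree $w(e)$. As $\cP(1,m)$ is simply connected, $\theta$ has lifts $\beta_m\colon\cP(1,m)\to\R$. Adding integers to them inductively, we arrange that
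\begin{equation}\label{e:normal}
\beta_{m+1}\big((c\ot1)\Delta\big)=\beta_m(c)\qquad\text{for all } m\geq0,\ c\in\cP(1,m),
\end{equation}
which is possible because both sides lift $\theta(c)$.

For $f\in\cP(r,m)$ and $c\in\cP(1,r)$, put $\gamma(f)=\beta_m(fc)-\beta_r(c)$. This number reduces to $\theta(f)$ modulo $\Z$ and is continuous in $c$, so it does not depend on $c$. It follows that $\gamma(gf)=\gamma(g)+\gamma(f)$. In particular $\gamma$ vanishes on permutations, which have finite order. By \eqref{e:normal} we have $\gamma(f\ot1)=\gamma(f)$. Hence $\gamma$ is a morphism of props $\cP\to\R$ lifting $\theta$, and $w(e)=\gamma(e_1)-\gamma(e_0)$ for every $e$.

Consider the linear map $\R^{c_0}\to\R^{c_1}$ that extends a function on the generating $0$-cells additively to graphs and records its increment along each generating $1$-cell. We have just shown that it is surjective. Its kernel contains the non-zero function ``outputs minus inputs''. Therefore $c_0>c_1$.
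\end{proof}

\begin{remark}
Simply deleting the relations of $\tS$ leaves four cells, so it does not give an $E_\infty$-prop. Notice also that $\eps$ and $(\eps\ot\eps)\Delta$ are distinct points in any cell prop. This is why we cannot require $\cP(1,0)$ to be a single point.
\end{remark}

\section{Cellular $E_\infty$-coalgebras on simplicial and cubical sets}

In this section we record that removing the relations costs nothing in the simplicial application, and we settle the cubical question raised in \cite[\S4]{MM2}.

Realize the standard $d$-simplex as $\{0\le x_1\le\dots\le x_d\le1\}$. By \cite[\S4]{MM2}, $\tS$ acts on it naturally and cellularly, with $\eps$ the terminal map and the other generators given in each coordinate by
\begin{gather*}
\Delta(x)=\big(\max(0,2x-1),\,\min(1,2x)\big),\\
\phi_s(x)=\min\Big(1,\frac{2x}{2-s}\Big),\qquad \psi_s(x,y)=(1-s)x+sy .
\end{gather*}
It is shown there that this action induces a natural cellular $U(\tS)$-coalgebra structure on the geometric realization of any simplicial set. Pulling back along $\cF\to\tS$ gives the following.

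\begin{corollary}
These maps, with $\upsilon$ acting as the identity, make the standard simplices into natural $\cF$-bialgebras. They induce a natural cellular coalgebra structure over the $E_\infty$-operad $U(\cF)$ on the geometric realization of every simplicial set.
\end{corollary}

Medina-Mardones conjectured that $U(\tS)$ also coacts naturally and cellularly on realizations of cubical sets, with or without connections. The corresponding statement for chains is a theorem of Kaufmann and Medina-Mardones \cite{KM}. The cellular statement is false.

\begin{proposition}
Let $\cO$ be an operad in CW-complexes with $\cO(2)$ connected. There is no family of $\Sigma_2$-equivariant cellular maps $\gamma_X\colon\cO(2)\times|X|\to|X|^2$ natural in the cubical set $X$. The same holds for cubical sets with connections.
\end{proposition}

\begin{proof}
Write $\gamma_d$ for the map associated to the standard $d$-cube. Choose a $0$-cell $o_0$ of $\cO(2)$ and a path $o_t$ in the $1$-skeleton from $o_0$ to its transpose $o_1$. By naturality, each $\gamma_1(o_t,-)$ is a path in $\I^2$ from $(0,0)$ to $(1,1)$.

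By cellularity, $\gamma_1(o_0,-)$ lies in $\partial\I^2$, so it turns around the center of the square by an odd multiple of $\pi$. Its mirror image $\gamma_1(o_1,-)$ turns by the opposite angle. The two paths are not homotopic in $\partial\I^2$ relative to their endpoints. Hence some $\gamma_1(o_t,s)=(a,b)$ is interior to $\I^2$.

Naturality for the two projections from the square to the interval now gives
\[
\gamma_2\big(o_t,(s,s)\big)=\big((a,a),(b,b)\big).
\]
So a point of the $3$-skeleton of $\cO(2)\times\I^2$ is sent to the open $4$-cell of $\I^2\times\I^2$, a contradiction.
\end{proof}

\section{The prop $\cQ$}

In this section we prove that there is no finite-dimensional cell $E_n$-prop for finite $n$. We construct a prop $\cQ$ with highly connected fibers over a prop of linear maps, such that the part lying over the diagonals is not multiplicative. We then show that a finite-dimensional cell $E_n$-prop would induce a morphism of operads into that part.

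\subsection{The Koszul complex and definition}

Fix a prime $p$, a non-zero finite-dimensional $\Fp$-vector space $V$, and a power $\ell\geq4$ of $p$. Let $\cL_V$ be the discrete prop with $\cL_V(r,m)=\Hom(V^r,V^m)$ and direct sum as monoidal product. Write $\delta_m\colon V\to V^m$ for the diagonal.

For an $\Fp$-vector space $W$, the Koszul complex $\Lambda^jW\ot S^{\ell-j}W$, $0\le j\le\ell$, with differential
\[
\kappa(w_1\wedge\dots\wedge w_j\ot g)=\sum_{i=1}^j(-1)^{i-1}\,w_1\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_j\ot w_ig
\]
is exact. Let $R(W)$ be the subcomplex obtained by deleting its top term. Thus $R_\ell(W)=0$, and $H_j(R(W))=0$ for $j\le\ell-2$. We write $f_*$ for $R(f)$.

The Frobenius map $W\to R_0(W)$, $w\mapsto w^\ell$, is linear and natural. Choose a linear map $\sigma\colon V\to R_1(V)$ with $\kappa\sigma(v)=v^\ell$. Using the coordinate inclusions and projections, put
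\[
\sigma_m=\sum_{i=1}^m(\iota_i)_*\,\sigma\,\pr_i\colon V^m\to R_1(V^m).
\]
Then $\kappa\sigma_m(w)=w^\ell$. So for $f\in\cL_V(r,m)$, the map
\[
\omega(f)=f_*\sigma_r-\sigma_mf
\]
is a $1$-cycle of the complex $\Hom(V^r,R(V^m))$. It vanishes when $f$ is a permutation, and
\begin{equation}\label{e:omega}
\omega(gf)=g_*\omega(f)+\omega(g)f,\qquad
\omega(f\oplus f')=\iota_*\omega(f)\,\pr+\iota'_*\omega(f')\,\pr',
\end{equation}
where $\iota,\pr$ refer to the first block of coordinates and $\iota',\pr'$ to the second.

\begin{definition}
For $f\in\cL_V(r,m)$, let $\cQ_f$ be the following simplicial set. A $q$-simplex is a chain map, raising degree by $2$, from the augmented normalized chains of the standard $q$-simplex to $\Hom(V^r,R(V^m))$ that sends the generator of degree $-1$ to $\omega(f)$. Explicitly, it is a family
\[
a_J\in\Hom\big(V^r,R_{|J|+1}(V^m)\big),\qquad J\subseteq\{0,\dots,q\},
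\]
with $a_\emptyset=\omega(f)$ and $\kappa a_J=\sum_k(-1)^ka_{J\setminus\{j_k\}}$ for non-empty $J=\{j_0<j_1<\cdots\}$. Put $\cQ(r,m)=\coprod_f\cQ_f$ and
\begin{align*}
(g,b)(f,a)&=(gf,\ g_*a+bf),\\
(f,a)\ot(f',a')&=(f\oplus f',\ \iota_*a\,\pr+\iota'_*a'\,\pr').
\end{align*}
The identities and permutations are the pairs $(\tau,0)$.
\end{definition}

\begin{lemma}\label{l:Q}
These formulas define a simplicial prop over $\cL_V$ whose fibers $\cQ_f$ are $(\ell-4)$-connected.
\end{lemma}

\begin{proof}
The compositions are well defined by \eqref{e:omega}. Both bracketings of $(h,c)(g,b)(f,a)$ have second entry $(hg)_*a+h_*bf+cgf$. Both sides of the interchange law have second entry
\[
\iota_*(g_*a+bf)\,\pr+\iota'_*(g'_*a'+b'f')\,\pr' .
\]
The remaining axioms follow directly from the associativity and commutativity of addition.

The cycle $\omega(f)$ is a boundary, so $\cQ_f$ has a vertex. Subtracting its degeneracies identifies $\cQ_f$ with the simplicial abelian group of families with $a_\emptyset=0$. By the Dold--Kan correspondence, the $q$-th homotopy group of the latter is $H_{q+2}\Hom(V^r,R(V^m))$. This vanishes for $q\le\ell-4$.
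\end{proof}

The simplicial sets $\cO_\ell(m)=\cQ_{\delta_m}$ form a suboperad of $U(\cQ)$.

\begin{lemma}\label{l:notmult}
The operad $\cO_\ell$ is not multiplicative.
\end{lemma}

\begin{proof}
Send a $q$-simplex $a$ to its top component $a_{\{0,\dots,q\}}$. This vanishes on degenerate simplices, so it defines additive maps
\[
t\colon\mathrm N_q(\cO_\ell(m))\to\Hom\big(V,R_{q+2}(V^m)\big).
\]
They satisfy $\kappa t(c)=t(\partial c)$ for $q>0$, and $\kappa t(c)=\aug(c)\,\omega(\delta_m)$ for $q=0$. Here $\aug$ is the augmentation, extended by zero in positive degrees.

For simplices $a$ of $\cO_\ell(u)$ and $b$ of $\cO_\ell(v)$ of the same dimension, we have
\[
a\circ_ib=\alpha_*a+\iota_*b .
\]
Here $\alpha\colon V^u\to V^{u+v-1}$ repeats the $i$-th coordinate $v$ times, and $\iota\colon V^v\to V^{u+v-1}$ is the inclusion of the corresponding block. In a shuffle product, each factor appears only in degenerate form unless the other has dimension $0$. Hence for chains $c$ and $c'$,
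\begin{equation}\label{e:leibniz}
t(c\circ_ic')=\aug(c')\,\alpha_*t(c)+\aug(c)\,\iota_*t(c').
\end{equation}

Suppose that chains $\mu_j$ as in \eqref{e:stasheff} exist. Put $t_1=\sigma$ and $t_j=t(\mu_j)$ for $j\geq2$, so that $t_j\colon V\to R_j(V^j)$. Define $d^0,\dots,d^j\colon V^{j-1}\to V^j$ as follows: $d^0$ inserts $0$ as first coordinate, $d^j$ inserts $0$ as last coordinate, and the other $d^i$ repeat the $i$-th coordinate. Then
\begin{equation}\label{e:chain}
\kappa t_j=\sum_{i=0}^j\pm\,d^i_*t_{j-1}\qquad(j\geq2).
\end{equation}
For $j=2$ this is the definition of $\omega(\delta_2)$. For $j>2$ it follows from \eqref{e:stasheff} and \eqref{e:leibniz}, since only the terms involving $\mu_2$ contribute.

Choose $v\in V$ and a linear form $\xi$ with $\xi(v)=1$. Evaluate $t_j$ at $v$ and apply $\xi$ in each coordinate, obtaining $u_j\in R_j(\Fp^j)$. These elements also satisfy \eqref{e:chain}. Write $e_i$ and $x_i$ for the $i$-th basis vector in the exterior and symmetric factors. For $j\le\ell$ we have
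\[
u_j=e_1\wedge\dots\wedge e_j\ot g_j(x_1,\dots,x_j),
\]
with $g_j$ homogeneous of degree $\ell-j$. Let $k_j$ be the coefficient of $x_1^{\ell-j}$ in $g_j$. Then $k_1=1$, because $\kappa u_1=x_1^\ell$. Also $k_\ell=0$, because $R_\ell=0$.

For $2\le j\le\ell$, compare the coefficients of $e_2\wedge\dots\wedge e_j\ot x_1^{\ell-j+1}$ in \eqref{e:chain}. On the left it is $k_j$. On the right, $d^0_*u_{j-1}$ does not involve $x_1$, and for $i\geq2$ every term of $d^i_*u_{j-1}$ contains $e_1$. The remaining summand is
\[
d^1_*u_{j-1}=(e_1+e_2)\wedge e_3\wedge\dots\wedge e_j\ot g_{j-1}(x_1+x_2,x_3,\dots,x_j),
\]
which contributes $k_{j-1}$. So $k_j=\pm k_{j-1}$, contradicting $k_1=1$ and $k_\ell=0$.
\end{proof}

\begin{proposition}\label{p:linear}
Let $\cP$ be a finite-dimensional cell prop with $U(\cP)$ multiplicative. There is no morphism $\pi_0\cP\to\cL_V$ that sends $\pi_0\cP(1,m)$ to $\delta_m$ for all $m$.
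\end{proposition}

\begin{proof}
Choose $\ell$ so that the generating cells of $\cP$ have dimension at most $\ell-3$. By Lemmas~\ref{l:lift} and \ref{l:Q}, such a morphism would lift to a morphism from $\cP$ to the geometric realization of $\cQ$. It would restrict to $U(\cP)\to|\cO_\ell|$, contradicting Lemma~\ref{l:notmult}.
\end{proof}

\subsection{Operads of connected spaces}

We now extract a morphism to some $\cL_V$ from the homology of $U(\cP)$.

\begin{lemma}\label{l:additive}
Let $\cD$ be a discrete prop in which each $\cD(1,m)$, $m\geq0$, has exactly one element $\Delta_m$. Let $H$ be a functor from $\cD$ to finite-dimensional $\Fp$-vector spaces. Suppose that $\dim H(m)$ is bounded by a polynomial in $m$ and is not constant for $m\geq1$. Then for some $V\neq0$ there is a morphism of props $\cD\to\cL_V$ sending each $\Delta_m$ to $\delta_m$.
\end{lemma}

\begin{proof}
A function $\{1,\dots,m\}\to\{1,\dots,r\}$ determines an element of $\cD(r,m)$, which uses the $\Delta_k$ to copy each input to the outputs in its preimage. This assignment is contravariantly functorial. In particular $m\mapsto H(m+1)$ is a simplicial vector space. By the Dold--Kan correspondence,
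\[
\dim H(m+1)=\sum_k\binom mk n_k
\]
for some integers $n_k\geq0$. Only finitely many $n_k$ are non-zero, so $\dim H(m)$ is a non-constant polynomial for $m\geq1$.

For any functor $G$ on $\cD$, put
\[
G'(m)=\coker\big(G(1_m\ot\Delta_2)\colon G(m+1)\to G(m+2)\big).
\]
This is again a functor on $\cD$, with $f$ acting through $f\ot1_2$. Since $\Delta_2$ has a left inverse, $\dim G'(m)=\dim G(m+2)-\dim G(m+1)$. Applying this construction to $H$ a suitable number of times, possibly zero, we obtain a functor $G$ with $\dim G(m)=am+b$ for $m\geq1$, where $a>0$. Put
\[
F(m)=\coker\big(G(\Delta_{m+1})\colon G(1)\to G(m+1)\big),\qquad V=F(1).
\]
Then $\dim F(m)=am$. Every element of $\cD(r+1,m+1)$ carries $\Delta_{r+1}$ to $\Delta_{m+1}$, so it induces a map $F(r)\to F(m)$. In particular $F$ is a functor on $\cD$, with $f$ acting through $f\ot1$.

Let $A\subseteq\{1,\dots,m\}$ have $k$ elements. Define $\pr_A\colon F(m)\to F(k)$ using the element of $\cD(m+1,k+1)$ that keeps the inputs in $A$ and the last input. Define $\iota_A\colon F(k)\to F(m)$ using the element of $\cD(k+1,m+1)$ that sends the first $k$ inputs, in order, to $A$ and copies the last input to all other outputs.

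Then $\pr_A\iota_A$ is the identity. If $B$ is disjoint from $A$, then $\pr_B\iota_A=0$, because it is induced by an element that factors through $\Delta_{|B|+1}$. The maps $\pr_{\{i\}}$ therefore give a surjection $F(m)\to V^m$, which is an isomorphism by dimension. Under it the $\iota_A$ are the coordinate inclusions, permutations permute the coordinates, and $F(\Delta_m)=\delta_m$.

Finally, let $f\in\cD(r,m)$ and $j\geq0$. Write $\iota$ for the inclusion of the first block of coordinates and $\iota'$ for that of the last $j$. The interchange law gives
\[
F(f\ot1_j)\,\iota=\iota\,F(f),
\]
and the identity $(f\ot1)\Delta_{r+1}=\Delta_{m+1}$ gives $F(f\ot1_j)\,\iota'=\iota'$. So $F(f\ot1_j)=F(f)\oplus1$. Together with the action of permutations, this shows that $F$ is a morphism of props.
\end{proof}

\begin{theorem}\label{t:growth}
Let $\cP$ be a finite-dimensional cell prop such that $U(\cP)$ is multiplicative, every $\cP(1,m)$ is connected, and $\cP(1,0)$ is weakly contractible. Let $j\geq1$ and let $p$ be a prime. If
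\[
h(m)=\dim H_j\big(\cP(1,m);\Fp\big)
\]
is bounded by a polynomial in $m$, then $h$ is identically zero.
\end{theorem}

\begin{proof}
Postcomposition makes $m\mapsto H_j(\cP(1,m);\Fp)$ a functor on $\pi_0\cP$. By Lemma~\ref{l:additive} and Proposition~\ref{p:linear}, $h$ is constant for $m\geq1$.

Choose $\eps\in\cP(1,0)$ and $\Delta\in\cP(1,2)$. Map $\cP(1,1)$ to $\cP(1,2)$ by $g\mapsto(g\ot1)\Delta$ and by $g\mapsto(1\ot g)\Delta$. Map back by composing with $1\ot\eps$ and with $\eps\ot1$. Of the four composites, the two matching ones are homotopic to the identity and the other two factor through $\cP(1,0)$. Hence $h(2)\geq2h(1)$, and the constant is zero.
\end{proof}

\subsection{The associative operad}

The case $n=1$ needs a separate argument, since the effect of an operation may depend on the order of its inputs.

Let $\cP$ be an $E_1$-prop and put $\cD=\pi_0\cP$. We identify $\cD(1,m)$ with the set of words in which each of the $m$ outputs occurs once. Operadic composition is then substitution of words. Let $f\in\cD(r,m)$, and let $w$ be a word whose letters are the inputs $y_1,\dots,y_r$ of $f$ and some further letters, called \textbf{spectators}. Composing with $f$, tensored with the identity on the spectators, gives a word $f_*w$ in the outputs of $f$ and the spectators.

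Operations applied to disjoint sets of letters commute, by the interchange law. In particular:
\begin{enumerate}
\item $f_*$ commutes with substituting a word, possibly empty, for a spectator.
\item If $u$ and $u'$ are words in spectators, then $f_*(uwu')=u\,(f_*w)\,u'$.
\end{enumerate}
The second statement holds because $uwu'$ is the composite of a three-letter word with $u\ot w\ot u'$.

\begin{lemma}\label{l:words}
For $f\in\cD(r,m)$ and $c\in\cD(1,r)$, there are unique words $u_1,\dots,u_r$ in the outputs of $f$ with the following property. Whenever deleting the spectators from $w$ gives $c$, the word $f_*w$ is obtained from $w$ by replacing each $y_i$ with $u_i$.
\end{lemma}

\begin{proof}
If $r=0$ then $m=0$, and the claim follows from (2). Otherwise, relabel so that $c=y_1\cdots y_r$, and put
\[
w_0=y_1z_1y_2\cdots z_{r-1}y_r .
\]
By (1) and (2), it suffices to show that the spectators $z_i$ keep their order in $f_*w_0$. The words $u_i$ are then the segments into which they divide $f_*w_0$.

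Suppose that $z_j$ precedes $z_i$ in $f_*w_0$ for some $i<j$. Delete all outputs of $f$, and precompose with the tensor product of the words $y_1\cdots y_i$, $y_{i+1}\cdots y_j$ and $y_{j+1}\cdots y_r$. By (1), this gives $g\in\cD(3,0)$ with
\[
g_*(a_1\,z\,a_2\,z'\,a_3)=z'z .
\]
Apply one copy of $g$ to $a_1,a_2,a_3$ and another to $b_1,b_2,b_3$ in the word
\[
a_1\,z\,b_1\,a_2\,z'\,b_2\,a_3\,b_3 .
\]
Acting first on the $a_i$ gives $z'b_2zb_1b_3$, which the other copy sends to $z'z$ by (2). Acting first on the $b_i$ gives $a_1za_3a_2z'$, which the other copy sends to $zz'$ by (2). This contradicts the interchange law.
\end{proof}

\begin{theorem}\label{t:En}
For $1\le n\le\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] some finite cell prop is an $E_n$-prop;
\item[(b)] some finite-dimensional cell prop is an $E_n$-prop;
\item[(c)] $n=\infty$.
\end{enumerate}
\end{theorem}

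\begin{proof}
By Theorem~\ref{t:main}, (c) implies (a), and (a) clearly implies (b). Suppose that $\cP$ is a finite-dimensional cell $E_n$-prop with $n<\infty$.

If $n\geq2$, then $\cC_n(m)$ is connected and $H_{n-1}(\cC_n(m);\Fp)$ has dimension $\binom m2$ \cite{Coh}. This contradicts Theorem~\ref{t:growth}.

Let $n=1$. Take $V=\mathbb F_2$, and let $\ell$ be a power of $2$ such that the generating cells of $\cP$ have dimension at most $\ell-3$. For $f$ and $c$ as in Lemma~\ref{l:words}, let $\lambda_c(f)\colon V^r\to V^m$ copy the $i$-th coordinate to all the positions that occur in $u_i$. For $c\in\cD(1,r+r')$, let $c_1$ and $c_2$ be its restrictions to the first $r$ and the last $r'$ letters. The description of the action by substitution gives
\begin{gather*}
\lambda_c(gf)=\lambda_{fc}(g)\,\lambda_c(f),\qquad
\lambda_c(f\ot f')=\lambda_{c_1}(f)\oplus\lambda_{c_2}(f'),\\
\big((f\ot f')c\big)_1=fc_1,\qquad \big((f\ot f')c\big)_2=f'c_2 .
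\end{gather*}
Moreover $\lambda_c(\tau)=\tau$ for a permutation $\tau$, and $\lambda_1(f)=\delta_m$ for $f\in\cD(1,m)$. By these identities, the simplicial sets
\[
\cQ'(r,m)=\coprod_{f\in\cD(r,m)}\ \prod_{c\in\cD(1,r)}\cQ_{\lambda_c(f)}
\]
form a prop over $\cD$, with
\[
(g,b)(f,a)=\big(gf,\,(b_{fc}\,a_c)_c\big),\qquad
(f,a)\ot(f',a')=\big(f\ot f',\,(a_{c_1}\ot a'_{c_2})_c\big).
\]
Its fibers are $(\ell-4)$-connected, so Lemma~\ref{l:lift} gives a morphism $\cP\to|\cQ'|$. We have $U(\cQ')(m)=\cD(1,m)\times\cO_\ell(m)$, and the projection to $\cO_\ell$ is a morphism of operads. We obtain $U(\cP)\to|\cO_\ell|$, contradicting Lemma~\ref{l:notmult}.
\end{proof}

\begin{remark}
Theorem~\ref{t:growth} also excludes the framed little $n$-discs operads for $2\le n<\infty$, whose first mod $2$ Betti number is $m+\binom m2$ for $n=2$ and $m$ for $n>2$. More generally, let $\cO$ be a multiplicative operad of simply connected spaces of finite type, with $\cO(0)$ contractible. Suppose each of its mod $p$ Betti numbers, for every $p$, is polynomially bounded in the arity. Then $\cO$ is equivalent to the operad associated to a finite cell prop if and only if it is equivalent to $\cC_\infty$.
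\end{remark}

\subsection{Relations to earlier work}

The generators $\eps,\Delta,\phi,\psi$ and their action on simplices are due to Medina-Mardones \cite{MM2}, as is the strategy of comparing the spaces $\cP(r,m)$ with $\cP(r,0)$.

The invertibility of $\eps\ot1$ says that the generating object of $\cF$ is an idempotent in the sense of Boyarchenko and Drinfeld \cite{BD}. Lurie proved that an idempotent object of a symmetric monoidal $\infty$-category has an essentially unique commutative algebra structure with the given unit \cite[Proposition~4.8.2.9]{Lur}. The dual of his result is the conceptual reason to expect a finite cell $E_\infty$-prop. Our proof of Theorem~\ref{t:main} is independent of it and gives a strict model of minimal size.

The use of Koszul complexes and the Frobenius map to produce extension classes of high degree comes from functor cohomology, notably the work of Franjou, Lannes and Schwartz \cite{FLS}. The difference construction in Lemma~\ref{l:additive} is the usual one for polynomial functors; compare \cite{Pir}.

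Theorem~\ref{t:En} concerns presentations without relations, and this restriction is necessary: the associative operad generates a finitely presented $E_1$-prop. We have not decided whether the theorem persists for props with auxiliary colors, or whether the growth hypothesis in Theorem~\ref{t:growth} can be removed.

\begin{thebibliography}{MM21}

\bibitem[BD14]{BD}
M.~Boyarchenko and V.~Drinfeld, \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math. (N.S.) 20 (2014), 125--235.

\bibitem[Coh76]{Coh}
F.~R. Cohen, \emph{The homology of $\cC_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[FLS94]{FLS}
V.~Franjou, J.~Lannes and L.~Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. 115 (1994), 513--538.

\bibitem[Fre10]{Fre}
B.~Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. 17 (2010), 79--160.

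\bibitem[KM21]{KM}
R.~M. Kaufmann and A.~M. Medina-Mardones, \emph{A combinatorial $E_\infty$-algebra structure on cubical cochains and the Cartan--Serre map}, arXiv:2107.00669.

\bibitem[Lur17]{Lur}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[May72]{May}
J.~P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[MM20]{MM1}
A.~M. Medina-Mardones, \emph{A finitely presented $E_\infty$-prop I: algebraic context}, Higher Structures 4(2) (2020), 1--21.

\bibitem[MM21]{MM2}
A.~M. Medina-Mardones, \emph{A finitely presented $E_\infty$-prop II: cellular context}, Higher Structures 5(1) (2021), 186--203; arXiv:1808.07132.

\bibitem[Mur11]{Mur}
F.~Muro, \emph{Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol. 11 (2011), 1541--1599.

\bibitem[Pir00]{Pir}
T.~Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. 318 (2000), 277--298.

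\end{thebibliography}

\end{document}
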